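\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ld}{\mathrm{L}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bv}{\mathrm{bv}_0}
\newcommand{\coh}{\mathrm{H}^1(T,\Z/2\Z)}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\theoremstyle{definition}
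\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Automatic continuity, involutions and commutators in $\ld^1$ full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the automatic continuity problem for the $\ld^1$ full group of an ergodic transformation: neither this group nor its derived $\ld^1$ full group ever has the automatic continuity property. Both admit discontinuous homomorphisms to $\R$ and to $\Z/2\Z$. The real-valued ones exist more generally for the free probability measure-preserving actions of every finitely generated group with infinite abelianization.\par
The homomorphisms come from two invariants, a sequence of truncated currents and a signature with values in measurable cohomology. For an ergodic transformation, we prove that there is no other obstruction to being a product of commutators. An element is a product of integrable involutions if and only if its truncated currents are summable, and five involutions are then enough. It is a product of commutators if and only if, in addition, its signature is trivial.
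\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For many large groups of transformations, the topology is a consequence of the algebra. A Polish group has the \emph{automatic continuity property} if all its homomorphisms to separable topological groups are continuous. This holds for the group of all measure-preserving bijections of a standard atomless probability space $(X,\mu)$, by a theorem of Ben Yaacov, Berenstein and Melleray~\cite{BBM}. Kittrell and Tsankov~\cite{KT} proved it for the \emph{full group} $[T]$ of an ergodic transformation $T$, which consists of the measure-preserving bijections $U$ of the form
$$Ux=T^{c_U(x)}x$$
with $c_U\colon X\to\Z$ measurable. The algebraic structure of $[T]$ is well understood: this group is simple~\cite{Eigen}, and each of its elements is a product of three involutions~\cite{Ryzhikov}.\par
By Dye's theorem~\cite{Dye}, the isomorphism class of $[T]$ does not depend on $T$. Le Ma\^itre~\cite{LM1} obtained a much finer invariant by imposing a quantitative condition on the cocycle $c_U$. The \emph{$\ld^1$ full group} $[T]_1$ is the set of $U\in[T]$ for which $c_U$ is integrable. It is a Polish group for the metric $\int_X|c_U-c_V|\dmu$. Using Belinskaya's theorem~\cite{Bel}, Le Ma\^itre showed that the abstract group $[T]_1$ determines $T$ up to flip-conjugacy. The theory has since been developed for other groups~\cite{LM2}, for flows~\cite{LMS} and for other integrability conditions~\cite{CJLT}.

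\paragraph{The derived $\ld^1$ full group.}
The closure of the commutator subgroup of $[T]_1$ is called the \emph{derived $\ld^1$ full group} and is denoted by $[T]_1'$. Continuous homomorphisms to abelian groups are described by the following result.

\begin{theorem*}[Le Ma\^itre~\cite{LM1}]
Let $T$ be ergodic. The index map $U\mapsto\ind(U):=\int_Xc_U\dmu$ is a continuous homomorphism from $[T]_1$ onto $\Z$, and its kernel is $[T]_1'$. The group $[T]_1'$ is connected and topologically simple.
\end{theorem*}

Le Ma\^itre also observed that $[T]_1'$ can fail to be simple as an abstract group. The results recalled for $[T]$ lead to two further problems which, as far as we know, have remained open.

\begin{question}\label{qAC}
Does $[T]_1$, or at least $[T]_1'$, have the automatic continuity property?
\end{question}

\begin{question}\label{qcomm}
Which elements of $[T]_1$ are finite products of involutions of $[T]_1$? Which ones are finite products of commutators?
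\end{question}

The goal of this paper is to answer both.

\paragraph{Discontinuous homomorphisms.}
Let $\coh$ be the group of measurable functions $X\to\Z/2\Z$ modulo the coboundaries $h-h\circ T^{-1}$. It is an uncountable vector space over $\Z/2\Z$ (Lemma~\ref{uncountable}).

\begin{theoremletter}\label{thA}
Let $T$ be ergodic. The abstract group $[T]_1'$ surjects onto $\R\times\coh$. Moreover there exist homomorphisms $[T]_1\to\R$ and $[T]_1\to\Z/2\Z$ whose restrictions to $[T]_1'$ are discontinuous. In particular, neither $[T]_1$ nor $[T]_1'$ has the automatic continuity property.
\end{theoremletter}

Thus the topologically simple group $[T]_1'$ is not perfect, and it has dense subgroups of index two. The real-valued homomorphisms are obtained by truncating the integral which defines the index. The sequence
$$\left(\int_{\{|c_U|\leq 2^k\}}c_U\dmu\right)_{k\geq 0}$$
is not additive in $U$, but it becomes additive modulo summable sequences. So the way in which it converges to the index carries algebraic information. This argument uses very little about $\Z$, and it gives the following statement (see Section~\ref{prelim} for the notation).

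\begin{theoremletter}\label{thB}
Let $\Gamma$ be a finitely generated group with infinite abelianization, acting freely on $(X,\mu)$ and preserving $\mu$. There is a homomorphism $[\Gamma]_1\to\R$ whose restriction to $[\Gamma]_1'$ is surjective and discontinuous. In particular, neither $[\Gamma]_1$ nor $[\Gamma]_1'$ has the automatic continuity property.
\end{theoremletter}

This covers all the free actions of $\Z^d$, of free groups and of surface groups.

\paragraph{Products of involutions.}
To answer Question~\ref{qcomm}, we need a local version of the truncated index. Let us draw a $T$-orbit as a copy of $\Z$, and an element $U\in[T]_1$ as a family of jumps $x\to Ux$. Given $z\in X$, consider the jumps of length at most $2^k$ which pass over the edge between $z$ and $Tz$. The \emph{truncated current} $s_k(U)(z)$ is the number of such jumps going to the right, minus the number of those going to the left.\par
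The jumps of an involution come in opposite pairs, so all its truncated currents vanish. Conversely, a summability condition on the currents is enough to factor an element into involutions.

\begin{theoremletter}\label{thC}
Let $T$ be ergodic and $U\in[T]_1$. The following are equivalent:
\begin{enumerate}
\item $U$ is a finite product of involutions of $[T]_1$;
\item $U$ is a product of five involutions of $[T]_1$;
\item $\displaystyle\sum_{k\geq 0}\int_X|s_k(U)|\dmu<+\infty$.
\end{enumerate}
\end{theoremletter}

It follows that a generic element of $[T]_1'$ is not a product of involutions (Corollary~\ref{meager}). We also find the exact moment condition which guarantees a factorization.

\begin{theoremletter}\label{thD}
Let $T$ be ergodic.
\begin{enumerate}
\item If $U\in[T]_1'$ satisfies $\int_X|c_U|\log(1+|c_U|)\dmu<+\infty$, then $U$ is a product of five involutions of $[T]_1$.
\item For every map $\varphi\colon\R_+\to\R_+$ satisfying $\varphi(t)=o(t\log t)$ as $t\to+\infty$, there exists a periodic element $U\in[T]_1'$ with $\int_X\varphi(|c_U|)\dmu<+\infty$ which is neither a finite product of involutions nor a finite product of commutators of $[T]_1$.
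\end{enumerate}
\end{theoremletter}

\paragraph{The commutator subgroup.}
An involution of $[T]_1$ need not be a product of commutators. For $U\in[T]_1$ and almost every $x$, there are only finitely many points $y$ to the right of $x$ such that $Uy$ is to the left of $Ux$. The parity of this number is a function of $x$, and we call its class in $\coh$ the \emph{signature} $\sgn(U)$.

\begin{theoremletter}\label{thE}
Let $T$ be ergodic. The signature is a homomorphism from $[T]_1$ onto $\coh$. An element $U$ belongs to the commutator subgroup of $[T]_1$ if and only if
$$\sum_{k\geq 0}\int_X|s_k(U)|\dmu<+\infty\quad\text{and}\quad\sgn(U)=0,$$
and it is then a product of eleven commutators. The abelianization of $[T]_1$ is the direct sum of $\coh$ and a torsion-free group.
\end{theoremletter}

\paragraph{Further comments.}
Both invariants have relatives in other settings. Our signature is a measurable counterpart of the one that Matui~\cite{Matui} defined for topological full groups of Cantor minimal systems. The truncation of the index imitates singular traces~\cite{Dixmier} and the quasi-linear maps of Kalton and Peck~\cite{KP}. Theorems~\ref{thC} and~\ref{thE} should be compared with a theorem of Kalton~\cite{Kalton}: a trace-class operator with eigenvalues $\lambda_1,\lambda_2,\ldots$, listed by decreasing modulus, is a sum of commutators of Hilbert--Schmidt operators if and only if $\sum_n|\lambda_1+\ldots+\lambda_n|/n$ is finite (see~\cite{DFWW} for general ideals). None of these results is used in our proofs.\par
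Our methods say nothing in the following case.

\begin{question}
Does the $\ld^1$ full group of a free ergodic action of an infinite group with property~(T) have the automatic continuity property?
\end{question}

\paragraph{Outline of the paper.}
Section~\ref{prelim} sets up the notation. In Section~\ref{seccurrents}, we study the truncated index and the truncated currents, and we prove Theorem~\ref{thB}. Section~\ref{secinv} contains the factorization into involutions, which gives Theorems~\ref{thC} and~\ref{thD}. The signature is built in Section~\ref{secsign}, where we end with the proofs of Theorems~\ref{thE} and~\ref{thA}.

\section{Preliminaries}\label{prelim}

\paragraph{$\ld^1$ full groups.}
Throughout, $(X,\mu)$ is a standard atomless probability space. All sets and maps are measurable, and we discard invariant null sets without further mention. An \textbf{involution} is an element $\sigma$ satisfying $\sigma^2=\mathrm{id}$, so the identity is allowed. Our convention for commutators is $[a,b]=aba^{-1}b^{-1}$.\par
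Let $\Gamma$ be a finitely generated group with a word length $|\cdot|$, acting freely on $X$ and preserving $\mu$. An injective map which sends each point of its domain into its own orbit automatically preserves $\mu$. If $U$ is such a bijection of $X$, its \textbf{cocycle} $c_U\colon X\to\Gamma$ is defined by $Ux=c_U(x)x$. The \textbf{$\ld^1$ full group} $[\Gamma]_1$ is the set of these bijections for which
$$\|U\|:=\int_X|c_U|\dmu<+\infty.$$
It is a Polish group for the metric $\|UV^{-1}\|$, see~\cite{LM1}. The closure of its commutator subgroup is denoted by $[\Gamma]_1'$. When $\Gamma=\Z$ is generated by $T$, we write $[T]_1$ and $[T]_1'$.

\begin{remark}\label{discont}
A homomorphism from $[\Gamma]_1$ to a Hausdorff abelian topological group vanishes on a dense subgroup of $[\Gamma]_1'$. Therefore its restriction to $[\Gamma]_1'$ is either trivial or discontinuous.
\end{remark}

We will use the following form of Rokhlin's lemma.

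\begin{theorem}[Alpern~\cite{Alpern}]\label{alpern}
Let $T$ be an aperiodic measure-preserving bijection of $(X,\mu)$. Let $(\pi_n)_{n\geq 1}$ be a probability vector such that the integers $n$ with $\pi_n>0$ are relatively prime. Then there are sets $A_n$ such that the sets $T^iA_n$, for $n\geq 1$ and $0\leq i<n$, form a partition of $X$, and $n\mu(A_n)=\pi_n$ for every $n$.
\end{theorem}

\paragraph{Cuts and jumps.}
Let $T$ be ergodic, hence aperiodic. If $y=T^nx$, we write $y-x=n$, and $x\leq y$ when $n\geq 0$. In particular $c_U(x)=Ux-x$. We often think of a point $z$ as the \textbf{cut} located between $z$ and $Tz$. For $x,y,z$ in the same orbit, set
$$\chi(x,y;z):=\one_{x\leq z}-\one_{y\leq z}.$$
We say that $z$ \textbf{separates} $x$ and $y$ if $\chi(x,y;z)\neq 0$. The following identities are immediate:
\begin{gather}
\chi(x,y;z)+\chi(y,y';z)=\chi(x,y';z),\label{chi1}\\
\sum_z\chi(x,y;z)=y-x,\qquad\sum_z|\chi(x,y;z)|=|y-x|,\label{chi2}\\
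\chi(x,y;z)-\chi(x,y;T^{-1}z)=\one_{x=z}-\one_{y=z}.\label{chi3}
\end{gather}
Here and below, sums are taken over one orbit. Since $T$ preserves $\mu$, we have the \textbf{mass transport principle}
$$\int_X\sum_xF(x,z)\dmu(z)=\int_X\sum_zF(x,z)\dmu(x)$$
whenever $F$ is non-negative, or whenever these quantities are finite for $|F|$.\par
Given $U\in[T]_1$, the \textbf{jump} at $x$ is the pair $(x,Ux)$ and its \textbf{length} is $|c_U(x)|$. It \textbf{crosses} $z$ if $z$ separates $x$ and $Ux$. By~\eqref{chi2} and mass transport, the number of jumps crossing $z$ has integral $\|U\|$. Thus every cut is crossed by finitely many jumps.

\paragraph{Nested blocks.}
A set is \textbf{$r$-separated} if $|y-x|\geq r$ for any two distinct points $x,y$ of this set lying in the same orbit.

\begin{lemma}\label{markers}
There are sets $X=B_0\supseteq B_1\supseteq B_2\supseteq\ldots$ with empty intersection such that, for every $k$, the set $B_k$ is $2^k$-separated and the cuts in $B_k$ divide each orbit into intervals of at most $2^{k+2}$ points.
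\end{lemma}

\begin{proof}[Proof of Lemma~\ref{markers}]
By aperiodicity, every set of positive measure contains a $2^k$-separated set of positive measure. By exhaustion, we can thus choose a maximal $2^k$-separated subset $B_k$ of $B_{k-1}$. Every point of $B_{k-1}$ is then at distance less than $2^k$ from $B_k$. If $g_k$ denotes the largest distance between consecutive points of $B_k$, we get $g_k\leq 2^{k+1}+g_{k-1}$. Since $g_0=1$, this gives $g_k\leq 2^{k+2}$. Finally $\mu(B_k)\leq 2^{-k}$, so the intersection is null and we discard it.
\end{proof}

We fix such a sequence. The intervals determined by $B_k$ are called the \textbf{$k$-blocks}. The \textbf{level} of a cut $z$ is $\lambda(z):=\max\{k\mid z\in B_k\}$. For $x$ and $y$ in the same orbit, we set
$$\rho(x,y):=\max\left\{2^{\lambda(z)}\mid z\text{ separates }x\text{ and }y\right\},$$
with $\rho(x,x):=0$. By~\eqref{chi1}, this is an ultrametric on each orbit. If $\rho(x,y)=2^k$, then $x$ and $y$ lie in the same $(k+1)$-block, hence
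\begin{equation}\label{dominates}
|y-x|\leq 8\rho(x,y).
\end{equation}

\section{Truncating the index}\label{seccurrents}

\subsection{The truncated index and the proof of Theorem~\ref{thB}}

Let $\Gamma$ be as in Theorem~\ref{thB}. We fix a surjective homomorphism $\psi\colon\Gamma\to\Z$ and an element $t\in\Gamma$ with $\psi(t)=1$. For $\Gamma=\Z$, we take $\psi=\mathrm{id}$ and $t=T$. Given $U\in[\Gamma]_1$, the function $a_U:=\psi\circ c_U$ is integrable, and we have $a_{UV}=a_U\circ V+a_V$. We set
$$m_k(U):=\int_{\{|a_U|\leq 2^k\}}a_U\dmu\qquad(k\geq 0)$$
and we denote by $m(U)$ the class of the sequence $(m_k(U))_{k\geq 0}$ in the vector space $\R^{\N}/\ell^1$.

\begin{lemma}\label{mhom}
The map $m\colon[\Gamma]_1\to\R^{\N}/\ell^1$ is a homomorphism.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{mhom}]
Set $\theta_k(n):=n\one_{|n|\leq 2^k}$. Given $a,b\in\Z$, the quantity $\theta_k(a+b)-\theta_k(a)-\theta_k(b)$ is zero if $2^k\geq|a|+|b|$, and its absolute value is always at most $3\cdot 2^k$. For every $r\geq 0$ we have
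\begin{equation}\label{geom}
\sum_{k\geq 0,\ 2^k<r}2^k\leq 2r,
\end{equation}
hence
$$\sum_{k\geq 0}|\theta_k(a+b)-\theta_k(a)-\theta_k(b)|\leq 6(|a|+|b|).$$
We apply this to $a=a_U(Vx)$ and $b=a_V(x)$, and we integrate. Since $V$ preserves $\mu$, the sequence $(m_k(UV)-m_k(U)-m_k(V))_k$ is summable.
\end{proof}

The next lemma produces elements with prescribed truncated index.

\begin{lemma}\label{towers}
Let $(w_j)_{j\geq 1}$ be non-negative real numbers with $\sum_jw_j\leq 1/2$. There exists a periodic element $U\in[\Gamma]_1'$ such that $c_U=t^{-2^j}$ on a set of measure $2^{-j}w_j$ for every $j\geq 1$, $c_U$ is equal to $t$ or to the identity elsewhere, and
$$m_k(U)=\sum_{j>k}w_j\quad\text{for every }k\geq 0.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{towers}]
The element $t$ has infinite order, so it acts aperiodically. We have $\sum_j(1+2^{-j})w_j<1$. Theorem~\ref{alpern} therefore provides disjoint Rokhlin towers for $t$, indexed by $j\geq 1$, the $j$-th one having height $2^j+1$ and a base of measure $2^{-j}w_j$ (the remaining mass is put in a tower of height one). Let $U$ be equal to $t$ on the non-top levels of these towers, to $t^{-2^j}$ on the top level of the $j$-th one, and to the identity elsewhere.\par
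The $j$-th tower contributes at most $2|t|w_j$ to $\|U\|$, so $U$ belongs to $[\Gamma]_1$. Its contribution to $m_k(U)$ is $w_j$ if $j>k$, and $w_j-w_j=0$ otherwise.\par
It remains to check that $U$ lies in $[\Gamma]_1'$. Let $U_n$ be equal to $U$ on the first $n$ towers and to the identity elsewhere, so that $U_n\to U$. A cycle of odd length is conjugate to its square in the symmetric group. Hence there is a permutation $W_n$ of the levels of each of the first $n$ towers such that $W_nU_nW_n^{-1}=U_n^2$. The cocycle of $W_n$ is bounded, and $U_n=[W_n,U_n]$.
\end{proof}

Let $\bv$ be the space of real sequences $(u_k)$ which tend to zero and satisfy $\sum_k|u_{k+1}-u_k|<+\infty$. It contains $\ell^1$.

\begin{proposition}\label{mimage}
We have $m([\Gamma]_1')=\bv/\ell^1$, and this group is abstractly isomorphic to $\R$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{mimage}]
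For every $U\in[\Gamma]_1$, we have $\sum_k|m_{k+1}(U)-m_k(U)|\leq\int_X|a_U|\dmu$, and $m_k(U)$ tends to $\int_Xa_U\dmu$. This limit is a continuous homomorphism in $U$, so it vanishes on $[\Gamma]_1'$. This proves one inclusion.\par
Conversely, every element of $\bv$ is the difference of two sequences of the form $(\sum_{j>k}w_j)_k$, with $(w_j)$ non-negative and summable. Replacing finitely many $w_j$ by zero does not change the class modulo $\ell^1$, so we may assume $\sum_jw_j\leq 1/2$. We conclude by Lemmas~\ref{towers} and~\ref{mhom}.\par
Finally, $\bv/\ell^1$ is a real vector space which has at most the cardinality of the continuum, and it is non-zero since $(1/(k+1))_k$ belongs to $\bv\setminus\ell^1$. Its dimension over $\Q$ is thus the same as that of $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Extend a $\Q$-linear isomorphism $\bv/\ell^1\to\R$ to a $\Q$-linear map $\R^{\N}/\ell^1\to\R$, and compose it with $m$. By Proposition~\ref{mimage}, the resulting homomorphism maps $[\Gamma]_1'$ onto $\R$. Its restriction to $[\Gamma]_1'$ is discontinuous by Remark~\ref{discont}.
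\end{proof}

\subsection{The truncated currents}

From now on, $T$ is an ergodic transformation and $\|\cdot\|_1$ denotes the norm of $\ld^1(X,\mu)$.

\begin{definition}
For $U\in[T]_1$ and $k\geq 0$, the \textbf{$k$-th truncated current} of $U$ is the integer-valued function
$$s_k(U)(z):=\sum_{x\,:\,|c_U(x)|\leq 2^k}\chi(x,Ux;z).$$
We denote by $\mathcal{S}$ the group of all sequences in $\ld^1(X,\Z)$, modulo the sequences $(f_k)$ satisfying $\sum_k\|f_k\|_1<+\infty$. The class of $(s_k(U))_k$ in $\mathcal{S}$ is denoted by $s(U)$.
\end{definition}

The group $\mathcal{S}$ is abelian and torsion-free, and the third condition of Theorem~\ref{thC} reads $s(U)=0$. By~\eqref{chi2} and mass transport, we have
\begin{equation}\label{mean}
\int_Xs_k(U)\dmu=m_k(U).
\end{equation}

\begin{lemma}\label{shom}
The map $s\colon[T]_1\to\mathcal{S}$ is a homomorphism, and it vanishes on involutions.
\end{lemma}

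\begin{proof}[Proof of Lemma~\ref{shom}]
Set $\chi_k(x,y;z):=\chi(x,y;z)\one_{|y-x|\leq 2^k}$. Since $V$ permutes each orbit, the function $s_k(UV)-s_k(U)-s_k(V)$ is equal to $z\mapsto\sum_x\Delta_k(x,z)$, where
$$\Delta_k(x,z):=\chi_k(x,UVx;z)-\chi_k(Vx,UVx;z)-\chi_k(x,Vx;z).$$
Let $r(x):=|c_U(Vx)|+|c_V(x)|$. If $2^k\geq r(x)$, then $\Delta_k(x,\cdot)=0$ by~\eqref{chi1}. In all cases $\sum_z|\Delta_k(x,z)|\leq 3\cdot 2^k$ by~\eqref{chi2}. Mass transport and~\eqref{geom} give
$$\sum_{k\geq 0}\|s_k(UV)-s_k(U)-s_k(V)\|_1\leq 6(\|U\|+\|V\|).$$
If $\sigma$ is an involution, the jumps at $x$ and at $\sigma x$ have the same length and opposite contributions, so $s_k(\sigma)=0$ for every $k$.
\end{proof}

We also need to know that $s_k(U)$ varies slowly at scale $2^k$, and how fast it converges.

\begin{lemma}\label{regular}
Let $U\in[T]_1$ and $L_k:=\{|c_U|>2^k\}$. The following hold:
\begin{enumerate}
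\item $\displaystyle\sum_{k\geq 0}2^k\|s_k(U)-s_k(U)\circ T^{-1}\|_1\leq 4\|U\|$;
\item $\displaystyle\|s_k(U)-\ind(U)\|_1\leq\int_{L_k}|c_U|\dmu$ for every $k\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{regular}]
By~\eqref{chi3}, we have $s_k(U)-s_k(U)\circ T^{-1}=\one_{U(L_k)}-\one_{L_k}$. The norm of this function is at most $2\mu(L_k)$, and $\sum_k2^k\mu(L_k)\leq 2\|U\|$ by~\eqref{geom}. This proves the first point.\par
The untruncated sum $s_\infty(z):=\sum_x\chi(x,Ux;z)$ is an integrable function, which is $T$-invariant by~\eqref{chi3}. By ergodicity, it is equal to its integral, namely $\ind(U)$. The difference $s_\infty-s_k(U)$ is the sum over $x\in L_k$, so the second point follows from~\eqref{chi2} and mass transport.
\end{proof}

\section{Products of involutions}\label{secinv}

The factorization is done in two steps. The ultrametric $\rho$ is much larger than the usual distance, because a short jump may cross a cut of very high level. We first use one involution to remove as many of these crossings as possible. The ones which remain are counted by the truncated currents. Once the jumps are integrable for $\rho$, a combinatorial lemma on finite cycles provides four more involutions.

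\subsection{Uncrossing the cuts of high level}

\begin{proposition}\label{uncross}
For every $U\in[T]_1$, there exists an involution $\sigma\in[T]_1$ such that $V:=U\sigma$ satisfies
$$\int_X\rho(x,Vx)\dmu(x)\leq 6\|U\|+\sum_{k\geq 0}\|s_k(U)\|_1.$$
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{uncross}]
We write $\ell(x):=|c_U(x)|$ and $s_k:=s_k(U)$. Let us say that a cut $z$ is \emph{high} for $x$ if the jump at $x$ crosses $z$ and $\ell(x)\leq 2^{\lambda(z)}$. There is at most one high cut for $x$. Indeed, two of them, say $z\neq z'$, would satisfy $|z'-z|<\ell(x)\leq 2^k$ with $k=\min(\lambda(z),\lambda(z'))$, whereas $B_k$ is $2^k$-separated. Every other cut $z'$ crossed by the jump at $x$ satisfies
\begin{equation}\label{low}
2^{\lambda(z')}<\ell(x).
\end{equation}

\paragraph{Step 1: Definition of $\sigma$.}
Fix a cut $z$, of level $k$. It is high for finitely many points. Those which are at most $z$ jump to the right, the others jump to the left, and the difference between the sizes of the two families is $s_k(z)$. We list each family in increasing order, and we pair the $i$-th point of the first one with the $i$-th point of the second one as long as both exist. Exactly $|s_k(z)|$ points remain unpaired.\par
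We do this for every $z$. As each point has at most one high cut, the pairs are disjoint. Let $\sigma$ exchange the two points of each pair and fix all the other points. Two paired jumps cross a common cut, so $|\sigma x-x|\leq\ell(x)+\ell(\sigma x)$ and $\sigma$ belongs to $[T]_1$.

\paragraph{Step 2: The jumps of $V$.}
Let $x\leq z<x'$ be paired at $z$. Then $Ux'\leq z<Ux$, and we have $Vx=Ux'$ and $Vx'=Ux$. The points $x$ and $Ux'$ are on the same side of $z$. A cut which separates them is therefore different from $z$, and it is crossed by the $U$-jump at $x$ or by the one at $x'$. By~\eqref{low}, we get
$$\rho(x,Vx)\leq\ell(x)+\ell(x').$$
The same bound holds for $\rho(x',Vx')$.\par
If $x$ is unpaired, then $Vx=Ux$. In this case~\eqref{low} shows that $\rho(x,Vx)\leq\ell(x)$ if $x$ has no high cut, and that $\rho(x,Vx)=2^{\lambda(z)}$ if $z$ is high for $x$. Sending the mass $2^{\lambda(z)}$ from each point of the last type to its high cut $z$, we obtain
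\begin{equation}\label{step2}
\int_X\rho(x,Vx)\dmu(x)\leq 2\|U\|+\sum_{k\geq 0}2^k\int_{B_k}|s_k|\dmu.
\end{equation}

\paragraph{Step 3: From $B_k$ to the whole space.}
Set $g_k:=|s_k-s_k\circ T^{-1}|$. For $z\in B_k$ and $0\leq i<2^k$, we have
$$|s_k(z)|\leq|s_k(T^iz)|+\sum_{0<j<2^k}g_k(T^jz).$$
We sum over $i$ and we integrate on $B_k$. The sets $T^iB_k$, for $0\leq i<2^k$, are pairwise disjoint, so
$$2^k\int_{B_k}|s_k|\dmu\leq\|s_k\|_1+2^k\|g_k\|_1.$$
The result now follows from~\eqref{step2} and the first point of Lemma~\ref{regular}.
\end{proof}

\subsection{Cycles in an ultrametric space}

A finite cycle is always a product of two involutions, but these involutions may move points very far. In an ultrametric space, two more involutions solve this problem. The proof combines Vuillemin's Cartesian tree~\cite{Vuillemin} with a factorization of a long cycle which is classical in the theory of non-crossing partitions~\cite{Kreweras,Biane}. We check this factorization directly.

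\begin{lemma}\label{cartesian}
Let $(C,\rho)$ be a finite ultrametric space, $\gamma$ a permutation of $C$ with a single orbit, and $w(x):=\rho(x,\gamma x)$. Then $\gamma=\sigma_1\sigma_2\sigma_3\sigma_4$, where the $\sigma_i$ are involutions of $C$ satisfying
$$\rho(x,\sigma_ix)\leq\max\big(w(x),w(\sigma_ix)\big)\quad\text{for every }x\in C.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cartesian}]
List $C$ as $x_1,\ldots,x_n$, with $\gamma x_i=x_{i+1}$ for $i<n$. We build a binary tree with vertex set $C$ recursively. The root is the first element of the list at which $w$ is maximal. Its left subtree is built from the elements before it, and its right subtree from the elements after it.\par
The subtree of a vertex $x$ is an interval of the list on which $w\leq w(x)$. Two consecutive elements of this interval are thus at distance at most $w(x)$, and the ultrametric inequality yields
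\begin{equation}\label{descendant}
\rho(x,y)\leq w(x)\quad\text{for every descendant }y\text{ of }x.
\end{equation}
A \emph{left branch} is a maximal sequence $y_1,\ldots,y_r$ in which each $y_{i+1}$ is the left child of $y_i$, and \emph{right branches} are defined similarly (we allow $r=1$). The left branches partition $C$, and so do the right branches. We define two permutations $\alpha$ and $\beta$ of $C$ by
$$\begin{array}{lll}
\alpha(y_{i+1})=y_i,&\alpha(y_1)=y_r&\text{on each left branch }y_1,\ldots,y_r,\\
\beta(y_i)=y_{i+1},&\beta(y_r)=y_1&\text{on each right branch }y_1,\ldots,y_r.
\end{array}$$
Let us show that $\alpha\beta(x)=\gamma x$ for every $x$.

\paragraph{First case.} Assume that $x$ has a right child $y$, so that $\beta(x)=y$. Then $y$ is the first vertex of its left branch, and $\alpha(y)$ is the last one. This is the first element of the list in the subtree of $y$, namely $\gamma x$.

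\paragraph{Second case.} Assume that $x$ has no right child. Then $y:=\beta(x)$ is the first vertex of the right branch of $x$, and $x$ is the last element of the list in the subtree of $y$. If $y$ is a left child, then $\alpha(y)$ is its parent, which comes just after the subtree of $y$ in the list. Otherwise $y$ is the root, $x=x_n$ and $\alpha(y)=x_1$. In both situations $\alpha(y)=\gamma x$.\par
\medskip
The translation $i\mapsto i+1$ of $\Z/r\Z$ is the product of the involutions $i\mapsto 1-i$ and $i\mapsto-i$. So we can write $\alpha=\sigma_1\sigma_2$ with involutions preserving each left branch, and $\beta=\sigma_3\sigma_4$ with involutions preserving each right branch. Given two distinct vertices on a branch, one of them is a descendant of the other, so~\eqref{descendant} gives the required bound.
\end{proof}

\begin{proposition}\label{four}
If $V\in[T]_1$ satisfies $\int_X\rho(x,Vx)\dmu(x)<+\infty$, then $V$ is a product of four involutions of $[T]_1$.
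\end{proposition}

\begin{proof}[Proof of Proposition~\ref{four}]
Set $w(x):=\rho(x,Vx)$. If a $k$-block is not $V$-invariant, then it contains a point $x$ whose jump crosses a cut of $B_k$, so that $w(x)\geq 2^k$. The union of these blocks has measure at most $2^{k+2}\mu(\{w\geq 2^k\})$, which tends to zero since $w$ is integrable. Thus almost every $V$-orbit is finite.\par
We apply Lemma~\ref{cartesian} to each $V$-orbit, starting the list at its smallest point. The construction then involves no choice, so it defines measurable involutions $\sigma_1,\ldots,\sigma_4$ whose product is $V$. By~\eqref{dominates}, they satisfy
$$|\sigma_ix-x|\leq 8\big(w(x)+w(\sigma_ix)\big),$$
hence $\|\sigma_i\|\leq 16\int_Xw\dmu<+\infty$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thC} and~\ref{thD}}

\begin{proof}[Proof of Theorem~\ref{thC}]
The second condition implies the first one, which implies the third one by Lemma~\ref{shom}. If the third condition holds, then Propositions~\ref{uncross} and~\ref{four} provide an involution $\sigma\in[T]_1$ such that $U\sigma$ is a product of four involutions of $[T]_1$.
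\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
Let $U\in[T]_1'$, so that $\ind(U)=0$. The second point of Lemma~\ref{regular} gives
$$\sum_{k\geq 0}\|s_k(U)\|_1\leq\int_X|c_U|\cdot\#\{k\geq 0\mid 2^k<|c_U|\}\dmu\leq\int_X|c_U|\big(1+\log_2(1+|c_U|)\big)\dmu.$$
The first statement then follows from Theorem~\ref{thC}.\par
For the second one, the assumption on $\varphi$ allows us to choose integers $1\leq j_1<j_2<\ldots$ such that
$$\frac{1+2^{-j_n}\varphi(2^{j_n})}{j_n}\leq 2^{-n-1}\quad\text{for every }n\geq 1.$$
Set $w_{j_n}:=1/j_n$, and $w_j:=0$ for the other integers $j$. We have $\sum_jw_j\leq 1/2$, and the element $U$ given by Lemma~\ref{towers} satisfies
$$\int_X\varphi(|c_U|)\dmu\leq\varphi(0)+\varphi(1)+\sum_{j\geq 1}2^{-j}w_j\varphi(2^j)<+\infty.$$
On the other hand $\sum_km_k(U)=\sum_jjw_j=+\infty$, so $s(U)\neq 0$ by~\eqref{mean}. By Lemma~\ref{shom}, the homomorphism $s$ vanishes on involutions and on commutators, and we are done.
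\end{proof}

\begin{corollary}\label{meager}
The subgroup generated by the involutions of $[T]_1$ is a dense and meager subgroup of $[T]_1'$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{meager}]
By Theorem~\ref{thC}, this subgroup is $\ker s$. It contains the commutator subgroup, and it is contained in $\ker(\ind)=[T]_1'$, so it is dense in $[T]_1'$. It is a proper subgroup by Theorem~\ref{thD}. It is Borel because each map $s_k$ is continuous: we have
$$\|s_k(U)-s_k(V)\|_1\leq 2^{k+1}\mu(\{U\neq V\})\leq 2^{k+1}\|UV^{-1}\|.$$
By Pettis' theorem~\cite[Theorem~9.9]{Kechris}, a non-meager Borel subgroup of a Polish group is open, hence closed. So $\ker s$ is meager.
\end{proof}

\section{The signature and the commutator subgroup}\label{secsign}

\subsection{The signature}

The class of a function $f\colon X\to\Z$ in $\coh$, after reduction modulo $2$, is denoted by $[f]$. The following lemma says that this class does not change when we move units of mass along the orbits, as long as each cut is crossed finitely many times.

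\begin{lemma}\label{transport}
Let $\Omega$ be a standard Borel space and let $p,q\colon\Omega\to X$ be finite-to-one Borel maps such that $p(\omega)$ and $q(\omega)$ are in the same orbit for every $\omega$. Assume that each cut separates $p(\omega)$ and $q(\omega)$ for only finitely many $\omega$. Then the functions $z\mapsto\#p^{-1}(z)$ and $z\mapsto\#q^{-1}(z)$ have the same class in $\coh$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{transport}]
The sum $h(z):=\sum_\omega\chi(p(\omega),q(\omega);z)$, taken over the $\omega$ for which $p(\omega)$ is in the orbit of $z$, has finitely many non-zero terms. By~\eqref{chi3}, we have $h(z)-h(T^{-1}z)=\#p^{-1}(z)-\#q^{-1}(z)$.
\end{proof}

An \textbf{inversion} of $U\in[T]_1$ is an unordered pair $\{x,y\}$, contained in one orbit, whose order is reversed by $U$.

\begin{lemma}\label{finiteinv}
Let $U\in[T]_1$. Each point belongs to finitely many inversions of $U$, and each cut separates the two points of only finitely many inversions.
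\end{lemma}

\begin{proof}[Proof of Lemma~\ref{finiteinv}]
Let $\{x,y\}$ be an inversion. If $y$ is outside the closed interval with endpoints $x$ and $Ux$, then $y$ and $Uy$ are on different sides of $Ux$, so the jump at $y$ crosses the cut $Ux$. For a fixed $x$, this leaves finitely many possibilities for $y$.\par
Now fix a cut $z$ and an inversion with $x\leq z<y$. We cannot have $Ux\leq z<Uy$, so the jump at $x$ or the jump at $y$ crosses $z$. There are finitely many such jumps, and we conclude using the first statement.
\end{proof}

\begin{definition}
For $U\in[T]_1$, let $n_U(x)$ be the number of points $y>x$ such that $Uy<Ux$. The \textbf{signature} of $U$ is $\sgn(U):=[n_U]\in\coh$.
\end{definition}

For $E\subseteq B_1$, let $\tau_E$ be the involution which exchanges $x$ and $Tx$ for every $x\in E$ and fixes the other points. It is well-defined since $B_1$ is $2$-separated. We have
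\begin{equation}\label{tau}
\tau_E\tau_F=\tau_{E\triangle F}\quad\text{and}\quad\sgn(\tau_E)=[\one_E].
\end{equation}
We also denote by $b(x)$ the first point of $B_1$ which is greater than or equal to $x$. The fibers of $b$ are the $1$-blocks, and $|b(x)-x|\leq 8$.

\begin{proposition}\label{sgnhom}
The signature is a homomorphism, and every element of $\coh$ is of the form $\sgn(\tau_E)$ with $E\subseteq B_1$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{sgnhom}]
Let $U,V\in[T]_1$. A pair $\{x,y\}$ is an inversion of $UV$ if and only if exactly one of the following holds: $\{x,y\}$ is an inversion of $V$, or $\{Vx,Vy\}$ is an inversion of $U$. Let $\Omega$ be the set of inversions of $U$. For $\omega=\{u,v\}\in\Omega$ with $u<v$, set
$$p(\omega):=u\quad\text{and}\quad q(\omega):=\min(V^{-1}u,V^{-1}v).$$
These maps are finite-to-one by Lemma~\ref{finiteinv}, and we have
$$n_U(x)=\#p^{-1}(x)\quad\text{and}\quad n_{UV}(x)\equiv n_V(x)+\#q^{-1}(x)\pmod 2.$$
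If a cut $z$ separates $p(\omega)$ and $q(\omega)$, then it separates $u$ and $v$, or $u$ and $V^{-1}u$, or $v$ and $V^{-1}v$. Only finitely many jumps of $V^{-1}$ cross $z$, so Lemma~\ref{finiteinv} shows that there are finitely many such $\omega$. By Lemma~\ref{transport}, we get $\sgn(UV)=\sgn(U)+\sgn(V)$.\par
Every class is of the form $[\one_A]$ with $A\subseteq X$. Let $E$ be the set of $v\in B_1$ such that $A\cap b^{-1}(v)$ has odd cardinality. Lemma~\ref{transport}, applied to the identity map and to $b$ on $\Omega=A$, gives $[\one_A]=[\one_E]=\sgn(\tau_E)$.
\end{proof}

For completeness, we include a proof of the following standard fact.

\begin{lemma}\label{uncountable}
The group $\coh$ is uncountable.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{uncountable}]
Let $P$ be the Polish group of measurable functions $X\to\Z/2\Z$, with the topology of convergence in measure. Consider the continuous homomorphism $\partial h:=h-h\circ T^{-1}$, and the set $W$ of functions whose support has measure less than $1/8$. If $\coh$ were countable, then countably many translates of the analytic set $\partial(W)$ would cover $P$. By Pettis' theorem, $\partial(W+W)$ would be a neighborhood of zero.\par
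Rokhlin's lemma provides functions $h$ whose support has measure between $1/3$ and $2/3$, and such that $\partial h$ is arbitrarily close to zero. For such an $h$, we would have $\partial h=\partial h'$ with $h'\in W+W$. The function $h-h'$ would be constant by ergodicity, which is impossible since the support of $h'$ has measure less than $1/4$.
\end{proof}

\subsection{Involutions modulo commutators}

An \textbf{integrable injection} is an injective map $f\colon A\to X$, defined on a subset of $X$, which sends each point into its own orbit and satisfies $\int_A|f(x)-x|\dmu<+\infty$. For an involution $\sigma\in[T]_1$, we set $D(\sigma):=\{x\mid x<\sigma x\}$.

\begin{lemma}\label{conj}
Let $\sigma$ and $\sigma'$ be involutions of $[T]_1$. If there is an integrable injection $f$ from $D(\sigma)$ onto $D(\sigma')$, then $\sigma$ and $\sigma'$ are conjugate in $[T]_1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{conj}]
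Extend $f$ by $f(\sigma x):=\sigma'f(x)$ for $x\in D(\sigma)$. By the triangle inequality, we get an integrable injection from the support $A$ of $\sigma$ onto the support $A'$ of $\sigma'$, and it intertwines the two involutions. It suffices to extend $f$ to an element of $[T]_1$.\par
Since $f$ preserves a finite measure, almost every point $x\in A\setminus A'$ is the beginning of a finite chain $x,f(x),\ldots,f^n(x)$ ending in $A'\setminus A$. Likewise, almost every point of $A'\setminus A$ is the end of such a chain. We send the end of each chain to its beginning, and we fix the points outside $A\cup A'$. This defines a bijection $W$ extending $f$. The length of each new jump is at most the total length of its chain, so $\|W\|\leq 2\int_A|f(x)-x|\dmu$.
\end{proof}

\begin{lemma}\label{halves}
Let $\sigma\in[T]_1$ be an involution. Assume that $D(\sigma)=D_1\sqcup D_2$ and that there is an integrable injection from $D_1$ onto $D_2$. Then $\sigma$ is a commutator in $[T]_1$.
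\end{lemma}

\begin{proof}[Proof of Lemma~\ref{halves}]
Write $\sigma=\sigma_1\sigma_2$, where $\sigma_i$ coincides with $\sigma$ on $D_i\cup\sigma(D_i)$ and with the identity elsewhere. By Lemma~\ref{conj}, we have $\sigma_2=W\sigma_1W^{-1}$ for some $W\in[T]_1$, hence $\sigma=[\sigma_1,W]$.
\end{proof}

\begin{proposition}\label{normalform}
\begin{enumerate}
\item Every involution of $[T]_1$ can be written as $C\tau_E$, where $E\subseteq B_1$ and $C$ is a product of two commutators of $[T]_1$.
\item If $E\subseteq B_1$ satisfies $[\one_E]=0$, then $\tau_E$ is a commutator in $[T]_1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{normalform}]
Let $\sigma\in[T]_1$ be an involution. In each $1$-block, we list the points of $D(\sigma)$ in increasing order and we group them two by two, with at most one point left over. This gives a factorization $\sigma=\sigma'\sigma''$ into involutions with disjoint supports, where $D(\sigma')$ is the set of grouped points and $D(\sigma'')$ is the set of remaining ones.\par
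The involution $\sigma'$ is a commutator by Lemma~\ref{halves}. The map $b$ is an integrable injection from $D(\sigma'')$ onto a set $E\subseteq B_1$, and $E=D(\tau_E)$. By Lemma~\ref{conj}, there is $W\in[T]_1$ such that
$$\sigma''=W\tau_EW^{-1}=[W,\tau_E]\tau_E.$$
This proves the first point.\par
Assume now that $\one_E\equiv h-h\circ T^{-1}\pmod 2$ with $h\colon X\to\{0,1\}$. Along an orbit, the value of $h$ changes exactly when we arrive at a point of $E$. The first return map to $E$ therefore sends $E\cap\{h=0\}$ onto $E\cap\{h=1\}$. It is an integrable injection by Kac's formula, so Lemma~\ref{halves} applies to $\tau_E$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thE} and~\ref{thA}}

\begin{proof}[Proof of Theorem~\ref{thE}]
The first assertion is Proposition~\ref{sgnhom}. The homomorphisms $s$ and $\sgn$ have abelian ranges, so they vanish on the commutator subgroup.\par
Conversely, assume that $s(U)=0$ and $\sgn(U)=0$. By Theorem~\ref{thC} and the first point of Proposition~\ref{normalform}, we have
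$$U=C_1\tau_{E_1}C_2\tau_{E_2}\ldots C_5\tau_{E_5},$$
where each $C_i$ is a product of two commutators. A conjugate of a commutator is a commutator. Moving the $\tau_{E_i}$ to the right and using~\eqref{tau}, we thus get $U=C\tau_E$, where $C$ is a product of ten commutators and $E=E_1\triangle\ldots\triangle E_5$. Then $[\one_E]=\sgn(U)=0$, so $\tau_E$ is a commutator by the second point of Proposition~\ref{normalform}.\par
We have shown that $(s,\sgn)$ induces an embedding of the abelianization of $[T]_1$ in $\mathcal{S}\times\coh$. The involutions $\tau_E$ satisfy $s(\tau_E)=0$ and realize every signature, so the image is $s([T]_1)\times\coh$. The first factor is torsion-free since $\mathcal{S}$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Each $\tau_E$ has index zero, so it belongs to $[T]_1'$, and it satisfies $m(\tau_E)=0$. By Propositions~\ref{mimage} and~\ref{sgnhom}, the homomorphism
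$$(m,\sgn)\colon[T]_1'\to(\bv/\ell^1)\times\coh$$
is surjective, and its first factor is abstractly isomorphic to $\R$.\par
The real-valued homomorphism on $[T]_1$ is given by Theorem~\ref{thB}. By Lemma~\ref{uncountable}, there is a non-zero linear form $\xi\colon\coh\to\Z/2\Z$. The homomorphism $\xi\circ\sgn$ is defined on $[T]_1$ and is non-trivial on $[T]_1'$, so its restriction to $[T]_1'$ is discontinuous by Remark~\ref{discont}.
\end{proof}

\begin{remark}
The signature also rules out automatic continuity under stronger integrability assumptions. For $1\leq p<+\infty$, let $[T]_p$ be the group of $U\in[T]$ such that $c_U\in\ld^p(X,\mu)$, with the metric $\|c_U-c_V\|_p$. The map $E\mapsto\tau_E$ is continuous from the measure algebra of $B_1$, which is connected, to $[T]_p$. Since $\xi\circ\sgn$ is not constant on its range, the homomorphism $\xi\circ\sgn\colon[T]_p\to\Z/2\Z$ is discontinuous.
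\end{remark}

\end{document}
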